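\documentclass[a4paper]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Resolution thresholds and the H\'enon attractor]
{Sharp resolution thresholds\\ and mixing of the H\'enon attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luzzatto and Pilarczyk gave a computer-assisted proof that the classical
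H\'enon attractor is mixing at all resolutions coarser than $10^{-5}$.
We improve this to $10^{-6}$, using their computation and no new one.
We also sharpen their abstract theorem for every finite resolution property,
and we express the best possible resolution for the H\'enon map exactly
in terms of pseudo-orbits. Arbitrarily fine resolutions are impossible
on a fixed open domain, and also for a fixed open set of parameters
with a common domain. If both may shrink, they are possible precisely
when the attractor contains no smaller attractor, which remains undecided.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

A rigorous computation can replace a map by a finite directed graph
and then decide questions about the graph. To say something about the map,
one needs a conclusion that does not depend on the grid chosen for the
computation. The finite resolution dynamics of Luzzatto and Pilarczyk
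\cite{LP} provides such conclusions: a property checked for one fine
open cover is shown to hold for all sufficiently coarse open covers.
Some resolution is lost in this passage. Since finer grids are expensive,
it matters how much of the loss is necessary.

The standard test case is the H\'enon family \cite{Hen}
\[
H_{a,b}(x,y)=(1+y-ax^2,\,bx),
\]
and in particular the classical map $H:=H_{1.4,\,0.3}$.
The theory of Benedicks and Carleson \cite{BC} requires $|b|$ to be
very small and does not apply to $H$. Galias and Tucker \cite{GT}
found attracting periodic orbits at parameters extremely close to the
classical ones, and it is not known whether $H$ has one.
At finite resolution more can be said. It is proved in \cite{LP},
by means of a graph with over $161$ million vertices, that the
H\'enon attractor is mixing at all resolutions $>10^{-5}$.
The cost of reaching $10^{-6}$ is estimated there at about $360$~GB
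of memory, and we know of no later improvement.
We show that the graph already computed is enough.

\begin{theorem}
\label{thm:henon}
The H\'enon attractor is mixing at all resolutions $>10^{-6}$.
\end{theorem}

The precise statement is Theorem~\ref{thm:precise}.
The resolution obtained is smaller than the side of the boxes in the
computation, which is about $1.31\cdot10^{-6}$.
The gain has two sources. First, mixing at resolution $\eps$ corresponds
to pseudo-orbits with jumps of size $2\eps$, whatever the Lipschitz
constant of the map. Second, the errors along a path of the graph
can be redistributed between consecutive steps, so that no jump is
much longer than one and a half box sides.
The only computer-assisted ingredient is the computation as described in
\cite[Section~5]{LP}, which we have not repeated.
Section~\ref{sec:input} states what we take from it.
Everything else can be checked by hand.

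One would like to replace $10^{-6}$ by $0$.
Theorem~\ref{thm:limit} shows that this is false if the domain
is kept fixed, or if one domain must serve a fixed open set of parameters.
If both are allowed to shrink, the statement would imply that $H$ has no
attracting periodic orbit in its trapping region.
We neither prove nor disprove that last version.

The correspondence between paths in box graphs and pseudo-orbits is
well known; see \cite{Osi,KMV}, and \cite{Hru} for quantitative estimates
for H\'enon maps. Mixing of pseudo-orbits with a fixed jump size is
studied in \cite{RW}, and the behaviour of grid maps under coarsening
in \cite{Wis}. Our concern is with the sharp constants for open covers
and with the correction of paths.

In Section~\ref{sec:abstract} we recall the framework of \cite{LP}
and sharpen its main abstract result.
In Section~\ref{sec:transmix} we relate transitivity and mixing
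to pseudo-orbits. Section~\ref{sec:paths} contains the main estimate,
and in Section~\ref{sec:appl} we apply it to the computed graph.
Section~\ref{sec:final} treats the limit of fine resolutions.
Appendix~\ref{app:attractor} identifies the attractor with the closure
of an unstable manifold.

\section{Abstract theory}
\label{sec:abstract}

\subsection{Covers and combinatorial maps}

The notions in this subsection are those of \cite{LP}.
Let $X$ be a bounded metric space and $f\colon X\to X$ a map.
Balls $B(x,r)$ are open, and are taken in $X$ with centre in $X$.
A \emph{cover} is a finite family $\cU$ of open sets with union $X$.
As in \cite{LP}, all covers are \emph{essential}: each element contains
a nonempty open set that meets no other element.

A \emph{combinatorial map} is a multivalued map
$\cF\colon\cU\multimap\cU$. We view it as a directed graph, and write
$|\cF(U)|$ for the union of the elements of $\cF(U)$.
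It is a \emph{representation} of $f$ if $\cF(U)$ contains every
$W\in\cU$ that meets $f(U)$. The \emph{minimal} representation
contains no other $W$. The \emph{outer resolution} $\cR^+(\cF)$ is the
largest diameter of the sets $U$ and $|\cF(U)|$.
The \emph{inner resolution} $\cR^-(\cF)$ is the supremum of those $r$
for which every ball of radius $r$ lies in an element of~$\cU$.

We call $\cF_0\colon\cU_0\multimap\cU_0$ \emph{finer} than $\cF$
if the following hold. Each element of $\cU_0$ lies in an element
of $\cU$, and each element of $\cU$ contains an element of $\cU_0$.
Moreover, whenever $U_0\subset U$ with $U_0\in\cU_0$ and $U\in\cU$,
each element of $\cF_0(U_0)$ lies in an element of $\cF(U)$.
A \emph{finite resolution property} is an algorithmically decidable
property of combinatorial maps that passes from $\cF_0$ to $\cF$
whenever $\cF_0$ is finer than $\cF$.
The map $f$ has such a property \emph{at all resolutions $>\eps$}
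if every representation $\cF$ of $f$ with $\cR^-(\cF)>\eps$ has it.

\subsection{The radius of a representation}

By \cite[Theorem~2]{LP}, a finite resolution property of one
representation $\cF_0$ holds at all resolutions $>\cR^+(\cF_0)$.
The following smaller quantity suffices.

\begin{definition}
The \emph{radius} $\rho(\cF_0)$ of a representation
$\cF_0\colon\cU_0\multimap\cU_0$ of $f$ is the infimum of those $r$
for which every $U\in\cU_0$ lies in a ball of radius $r$,
and every $W\in\cF_0(U)$ lies in a ball of radius $r$ that meets $f(U)$.
\end{definition}

Taking balls centred in $U$ and in $f(U)$ shows that
$\rho(\cF_0)\le\cR^+(\cF_0)$. For a minimal representation the second
condition follows from the first. The radius then depends only on the
cover, while $\cR^+$ grows with the expansion of $f$.

\begin{theorem}
\label{thm:abstract}
If a finite resolution property $\cP$ holds for a representation
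$\cF_0$ of $f$, then $f$ satisfies $\cP$ at all resolutions
$>\rho(\cF_0)$.
\end{theorem}

\begin{proof}
Let $\cF\colon\cU\multimap\cU$ represent $f$, and let
$\rho(\cF_0)<r<\cR^-(\cF)$. We show that $\cF_0$ is finer than $\cF$.
Each element of $\cU_0$ lies in a ball of radius $r$, hence in an
element of $\cU$. Given $U\in\cU$, choose a point that belongs to no
other element of $\cU$. An element of $\cU_0$ containing this point
must lie in $U$.
Finally, let $U_0\subset U$ and $W_0\in\cF_0(U_0)$.
Some ball of radius $r$ contains $W_0$ and meets $f(U_0)$.
This ball lies in some $W\in\cU$. Then $W$ meets $f(U)$,
so $W_0\subset W\in\cF(U)$.
\end{proof}

The bound cannot be lowered in general; see Remark~\ref{rem:sharp}.

\section{Transitivity and mixing}
\label{sec:transmix}

A combinatorial map is \emph{transitive} if for all $U,V\in\cU$
its graph has a path of positive length from $U$ to $V$.
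It is \emph{mixing} if there are such paths of every sufficiently large
length. Both are finite resolution properties \cite[Section~3]{LP}.
A \emph{$\delta$-chain} for $f$ is a sequence $z_0,\dots,z_n$,
$n\ge1$, with $d(f(z_{i-1}),z_i)<\delta$ for $1\le i\le n$.

\begin{proposition}
\label{prop:chains}
Let $f\colon\bR^m\to\bR^m$ have a fixed point $p$, and let $X$ be the set
of endpoints of $\delta$-chains starting at $p$.
Suppose that $X$ is bounded and that from each point of $X$
there is a $\delta$-chain to $p$. Then $X$ is open, and every map
$g\colon X\to\bR^m$ with $|g-f|\le\eta<\delta$ on $X$ sends $X$
into $X$ and is mixing at all resolutions $>(\delta+\eta)/2$.
\end{proposition}

\begin{proof}
The set $X$ contains $p$ and is the union of the Euclidean balls
$B(f(z),\delta)$, $z\in X$. Hence it is open, $g(X)\subset X$,
and $\delta$-chains that start in $X$ stay in $X$.

Let $\cF\colon\cU\multimap\cU$ represent $g$, with
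$\cR^-(\cF)>(\delta+\eta)/2$, and let $U,V\in\cU$.
Choose $z\in U$, and choose $z'\in V$ in no other element of $\cU$.
Going to $p$, waiting there, and going on to $z'$, we obtain
$\delta$-chains $z=z_0,\dots,z_n=z'$ for $f$ of every large length $n$.
Both $g(z_{i-1})$ and $z_i$ lie in $B(f(z_{i-1}),\delta)$,
so their midpoint lies in $X$. Its distance from each of them is less
than $(\delta+\eta)/2$. Therefore some $U_i\in\cU$ contains both points.
With $U_0:=U$ we have $U_i\in\cF(U_{i-1})$ for all $i$,
and $U_n=V$ by the choice of $z'$.
\end{proof}

The factor $1/2$ is exact, by the following converse.

\begin{proposition}
\label{prop:converse}
Let $X$ be a bounded metric space, and let $f\colon X\to X$ be transitive
at all resolutions $>\eps$. Then for every $\delta>2\eps$ and all
$z,z'\in X$ there is a $\delta$-chain in $X$ from $z$ to $z'$.
\end{proposition}

\begin{proof}
Let $A$ be the set of endpoints of $\delta$-chains starting at $z$,
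and suppose that $A\ne X$. Put $D(x):=\dist(x,f(A))$, so that
$\{D<\delta\}\subset A$. Choose $\gamma>0$ with $\delta/2-\gamma>\eps$,
and set
\[
U:=\{D<\delta-\gamma\},\qquad V:=\{D>\gamma\}.
\]
The ball $B(x,\delta/2-\gamma)$ lies in $U$ if $D(x)\le\delta/2$,
and in $V$ otherwise. The open sets $\{D<\gamma\}\subset U\setminus V$ and
$\{D>\delta-\gamma\}\subset V\setminus U$ are nonempty, since they contain
$f(A)$ and $X\setminus A$ respectively.
So $\{U,V\}$ is an essential cover of inner resolution $>\eps$.
But $f(U)\subset f(A)$ does not meet $V$, and the minimal representation
on this cover is not transitive.
\end{proof}

\begin{remark}
\label{rem:sharp}
Let $f\equiv0$ on $[0,1]$. The representation on the one-element cover
is mixing and has radius $1/2$. No $1$-chain ends at the point $1$,
so for $\eps<1/2$ the map is not transitive at all resolutions $>\eps$.
Thus $\rho$ in Theorem~\ref{thm:abstract} cannot be replaced by $c\rho$
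with any $c<1$.
\end{remark}

\section{Graph paths and pseudo-orbits}
\label{sec:paths}

Fix $h:=1.3132\cdot10^{-6}$. We shall see in Section~\ref{sec:appl}
that the first coordinates of the box centres along a path of the
computed graph form a sequence of the following kind.

\begin{definition}
A real sequence $(c_n)_{n\in\bZ}$ is \emph{admissible} if, for all $n$,
we have $|c_n|\le1.4$ and
\begin{equation}
\label{eq:adm}
c_{n+1}=1-1.4c_n^2+0.3c_{n-1}+e_{n+1},\qquad
|e_{n+1}|\le(1.65+1.4|c_n|)\,h.
\end{equation}
\end{definition}

\begin{proposition}
\label{prop:correct}
For every admissible sequence there is a bounded sequence of points
$z_n=(x_n,y_n)$ such that, for all $n$,
\[
|x_n-c_n|\le0.85\,h,\qquad |z_n-H(z_{n-1})|\le1.52\,h+10^{-11}.
\]
\end{proposition}

The idea is to move $c_n$ slightly so that the derivative of $H$ cancels
part of the next error, and to share the remainder between two
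consecutive jumps. The size of the move depends on the neighbouring terms,
so we first record which patterns can occur.

\subsection{Patterns in admissible sequences}

\begin{lemma}
\label{lem:patterns}
An admissible sequence has the following properties.
\begin{enumerate}
\item[(i)] If $c_n\ge0>c_{n+1}$, then $1.4c_n^2>0.79+|c_{n+1}|$,
and so $c_n>0.75$. If also $c_{n-1}\ge0$, then $c_n>0.844$.
\item[(ii)] If $c_{n-1}\ge0>c_n\ge-0.51$, then $c_{n+1}>0.92$ and
$c_{n+2}<0$. If also $c_n\ge-0.4$, then $c_{n+1}>1.05$.
\item[(iii)] If $c_{n-1}<0$, $c_n\ge0$ and $c_{n+1}\ge0$,
then $c_{n+2}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout we use $|e_n|<10^{-5}$.

(i) We have
\begin{equation}
\label{eq:two}
1.4c_n^2>0.9999+0.3c_{n-1}+|c_{n+1}|,\qquad 1.4c_{n-1}^2<1.421-c_n.
\end{equation}
Starting from $c_{n-1}\ge-1.4$ and using these inequalities in turn gives
$c_n>0.64$, then $|c_{n-1}|<0.75$, then $c_n>0.743$, and then
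$|c_{n-1}|<0.696$. Both assertions now follow from the first inequality
in \eqref{eq:two}.

(ii) Put $w=|c_n|$. By (i),
\[
c_{n+1}>1+0.3\sqrt{(0.79+w)/1.4}-1.4w^2-10^{-5}.
\]
The right side is concave in $w$. At $w=0$, $0.4$, $0.51$ it exceeds
$1.22$, $1.052$, $0.924$ respectively. This gives the bounds on $c_{n+1}$,
and $c_{n+2}<0$ follows from \eqref{eq:adm}.

(iii) We claim that $c_{n+1}<0.845$. This is immediate if
$c_{n-1}\le-0.52$. Otherwise we use $c_n>0.579-1.4c_{n-1}^2$.
If $-0.52<c_{n-1}\le-0.35$, then $c_n>0.2$ and $c_{n+1}<0.84$.
If $c_{n-1}>-0.35$, then $c_n>0.4$ and $c_{n+1}<0.78$.
This proves the claim, and so
$c_{n+2}>1-1.4\cdot0.845^2-10^{-5}>0$.
\end{proof}

\subsection{The correction}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
Let $\theta_n=1$ if $c_n\ge0$ and $\theta_n=-1$ otherwise.
Put $k_n=2.8|c_n|$, and write $e_{n+1}=\tau_{n+1}(1.65+k_n/2)h$
with $|\tau_{n+1}|\le1$.
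Each index $n$ has exactly one of the types in Table~\ref{tab:types},
and the table assigns to it numbers $t_n$ and $\alpha_n$.

\begin{table}[htbp]
\small
\begin{tabular}{c|c|l|c|c|l}
type & $\theta_{n-1}\theta_n\theta_{n+1}$ & further condition &
$t_n$ & $\alpha_n$ & type of $n+1$\\ \hline
$N_0$ & $-\;-\;\pm$ & & 0.5 & 0.5 & $N_0,P_0,P_4$\\
$N_1$ & $+\;-\;\pm$ & $c_n>-0.4$ & 0.5 & 0.2 & $P_1$\\
$N_2$ & $+\;-\;\pm$ & $-0.51<c_n\le-0.4$ & 0.85 & 0.2 & $P_2$\\
$N_3$ & $+\;-\;\pm$ & $c_n\le-0.51$ & 0.85 & 0.2 & $N_0,P_3,P_4$\\
$P_0$ & $-\;+\;-$ & $n-1$ has type $N_0$ & 0.85 & 0.39 & $N_1,N_2,N_3$\\
$P_1$ & $-\;+\;-$ & $n-1$ has type $N_1$ & 0.85 & 0.557 & $N_1,N_2,N_3$\\
$P_2$ & $-\;+\;-$ & $n-1$ has type $N_2$ & 0.85 & 0.42 & $N_1,N_2,N_3$\\
$P_3$ & $-\;+\;-$ & $n-1$ has type $N_3$ & 0.85 & 0.31 & $N_1,N_2,N_3$\\
$P_4$ & $-\;+\;+$ & & 0.5 & 0.39 & $P_6$\\
$P_5$ & $+\;+\;-$ & & 0.85 & 0.58 & $N_1,N_2,N_3$\\
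$P_6$ & $+\;+\;+$ & & 0.5 & 0.7 & $P_5,P_6$
\end{tabular}
\medskip
\caption{Types of indices. The second column lists the three signs.}
\label{tab:types}
\end{table}

The last column follows from Lemma~\ref{lem:patterns}(ii) for $N_1$
and $N_2$, from Lemma~\ref{lem:patterns}(iii) for $P_4$,
and from the definitions for the other types. Define
\begin{align*}
\beta_n&:=1.65-k_n(t_n-\tfrac12)-\alpha_{n+1}, &
s_n&:=-t_n\theta_n\tau_{n+1}h,\\
\xi_n&:=\alpha_n\tau_nh+s_n, &
\eta_n&:=\beta_n\tau_{n+1}h-0.3s_{n-1},
\end{align*}
and let $x_n:=c_n+s_n$ and $y_n:=0.3x_{n-1}+\eta_n$.
The sequence $z_n=(x_n,y_n)$ is bounded, and $|x_n-c_n|\le0.85h$.
The second coordinate of $z_n-H(z_{n-1})$ is $\eta_n$. The first is
\begin{align*}
&e_n+s_n+2.8c_{n-1}s_{n-1}+1.4s_{n-1}^2-0.3s_{n-2}-\eta_{n-1}\\
&\quad=s_n+\big(1.65+\tfrac12k_{n-1}-k_{n-1}t_{n-1}-\beta_{n-1}\big)\tau_nh
+1.4s_{n-1}^2
=\xi_n+1.4s_{n-1}^2.
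\end{align*}
Since $1.4s_{n-1}^2<10^{-11}$, it remains to show that
$\xi_n^2+\eta_n^2\le(1.52h)^2$.

Put $v_n=0.3t_{n-1}$. The quantity
\[
(\xi_n^2+\eta_n^2)/h^2=(\alpha_n\tau_n-t_n\theta_n\tau_{n+1})^2
+(\beta_n\tau_{n+1}+v_n\theta_{n-1}\tau_n)^2
\]
is convex in $(\tau_n,\tau_{n+1})$, so its maximum over $[-1,1]^2$
is attained at a corner. If $\theta_{n-1}\ne\theta_n$, the maximum is at most
\begin{equation}
\label{eq:change}
(\alpha_n+t_n)^2+(|\beta_n|+v_n)^2.
\end{equation}
If $\theta_{n-1}=\theta_n$, it is the larger of
\begin{equation}
\label{eq:same}
(\alpha_n+t_n)^2+(\beta_n-v_n)^2\quad\text{and}\quad
(\alpha_n-t_n)^2+(\beta_n+v_n)^2.
\end{equation}

Table~\ref{tab:bounds} bounds these expressions.
The lower bounds on $k_n$ come from the definitions of $N_2,N_3$ and from
Lemma~\ref{lem:patterns}(i),(ii). The entries for $\alpha_{n+1}$ and $v_n$
come from the last column of Table~\ref{tab:types}.
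Together they give the stated upper bounds on $\beta_n$.
Since $k_n\le3.92$, we have $\beta_n>-0.23$ for the types $N_2,N_3$
and $\beta_n>0$ for all others, so these are also bounds on $|\beta_n|$.
We use \eqref{eq:same} for $N_0,P_5,P_6$ and \eqref{eq:change} for the
other types.

\begin{table}[htbp]
\small
\begin{tabular}{c|c|c|c|c|l}
type & $k_n\ge$ & $\alpha_{n+1}\ge$ & $|\beta_n|\le$ & $v_n$ &
bound on $(\xi_n^2+\eta_n^2)/h^2$\\ \hline
$N_0$ & 0 & 0.39 & 1.26 & 0.15 or 0.255 &
$\max\{1+1.11^2,\,1.515^2\}<2.296$\\
$N_1$ & 0 & 0.557 & 1.093 & 0.255 & $0.7^2+1.348^2<2.308$\\
$N_2$ & 1.12 & 0.42 & 0.838 & 0.255 & $1.05^2+1.093^2<2.298$\\
$N_3$ & 1.428 & 0.31 & 0.841 & 0.255 & $1.05^2+1.096^2<2.304$\\
$P_0$ & 2.1 & 0.2 & 0.715 & 0.15 & $1.24^2+0.865^2<2.286$\\
$P_1$ & 2.94 & 0.2 & 0.421 & 0.15 & $1.407^2+0.571^2<2.306$\\
$P_2$ & 2.576 & 0.2 & 0.55 & 0.255 & $1.27^2+0.805^2<2.261$\\
$P_3$ & 2.1 & 0.2 & 0.715 & 0.255 & $1.16^2+0.97^2<2.287$\\
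$P_4$ & 0 & 0.7 & 0.95 & 0.15 or 0.255 & $0.89^2+1.205^2<2.245$\\
$P_5$ & 2.36 & 0.2 & 0.624 & 0.15 & $1.43^2+0.474^2<2.270$\\
$P_6$ & 0 & 0.58 & 1.07 & 0.15 & $1.2^2+0.92^2<2.287$
\end{tabular}
\medskip
\caption{Bounds on the jumps. For $P_5$ and $P_6$ the second expression
in \eqref{eq:same} is less than $1.6$.}
\label{tab:bounds}
\end{table}

Every entry in the last column is less than $1.52^2=2.3104$.
\end{proof}

\section{Application to the H\'enon map}
\label{sec:appl}

\subsection{The attractor}

We use a variant of H\'enon's trapping quadrilateral \cite{Hen}.
Let $Q$ be the set given by
\begin{align*}
y+0.1x&\le0.279, & x-0.3y&\le1.286,\\
0.15x-y&\le0.311, & -x-0.3y&\le1.212.
\end{align*}
To five decimals, its vertices are
\begin{gather*}
(1.32981,\,0.14602),\qquad(1.24890,\,-0.12366),\\
(-1.07053,\,-0.47158),\qquad(-1.33577,\,0.41258).
\end{gather*}
In particular $|x|<1.34$ on $Q$.

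\begin{lemma}
\label{lem:trap}
The $5\cdot10^{-4}$-neighbourhood of $H(Q)$ is contained in $Q$.
\end{lemma}

\begin{proof}
Let $(x,y)\in Q$ and $(x',y')=H(x,y)$.
Then $x'\le1.279-0.1x-1.4x^2$, so
\begin{align*}
y'+0.1x'&\le0.1279+0.29x-0.14x^2<0.2781,\\
x'-0.3y'&\le1.279-0.19x-1.4x^2<1.28545,\\
0.15x'-y'&\le0.19185-0.315x-0.21x^2<0.31.
\end{align*}
The function $-x'-0.3y'=1.4x^2-0.09x-y-1$ is convex, and it is less than
$1.211$ at the four vertices. Each inequality defining $Q$ thus holds
with margin $5.5\cdot10^{-4}$, and each of the four linear forms has
norm less than $1.05$.
\end{proof}

By the \emph{H\'enon attractor} we mean
$\Lambda:=\bigcap_{n\ge0}H^n(Q)$.
The map $H$ has two fixed points. The one with $x=-1.1313\ldots$
lies outside $Q$. The other is $p=(\omega,0.3\omega)\in\interior Q$,
where $\omega=0.6313\ldots$. It is a saddle with eigenvalues
$0.155\ldots$ and $-1.923\ldots$.
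In Appendix~\ref{app:attractor} we prove the following.

\begin{proposition}
\label{prop:attractor}
$\Lambda=\cl W^u(p)$.
\end{proposition}

We can now state Theorem~\ref{thm:henon} precisely.

\begin{theorem}
\label{thm:precise}
There is an open set $X$ with $\Lambda\subset X\subset Q$ such that
every map $g\colon X\to\bR^2$ with $|g-H|\le3\cdot10^{-9}$ on $X$
sends $X$ into $X$ and is mixing at all resolutions $>10^{-6}$.
In particular, this holds for $g=H_{a,b}|_X$ whenever
$|a-1.4|\le10^{-9}$ and $|b-0.3|\le10^{-9}$.
\end{theorem}

\subsection{The computed graph}
\label{sec:input}

The computation in \cite[Section~5]{LP} uses a grid of
$2{,}132{,}419\times761{,}578$ slightly overlapping open boxes on a
rectangle of size $2.8\times1$. It produces a family $\cU_0$ of these
boxes, with union $X_0$, such that $H(X_0)\subset X_0$,
and a representation $\cF_0\colon\cU_0\multimap\cU_0$ of $H|_{X_0}$.
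We use the following facts.

\begin{enumerate}
\item[(C1)] The sides of the boxes are at most
$h_0:=1.3131\cdot10^{-6}$. One box contains a point within $10^{-3}$
of $(0.620,0.176)$.
\item[(C2)] The set $\cF_0(I\times J)$ consists of the grid boxes that
meet the rectangle obtained by evaluating $(1+J-1.4I^2)\times0.3I$
in double precision interval arithmetic. They cover that rectangle.
\item[(C3)] The map $\cF_0$ is mixing, and $\cR^+(\cF_0)<10^{-5}$.
\end{enumerate}

Rounding, including the rounding of the parameters, widens the exact
ranges in (C2) by less than $10^{-11}$.
So if $I'\times J'\in\cF_0(I\times J)$, then
\begin{equation}
\label{eq:edge}
\dist(I',\,1+J-1.4I^2)\le10^{-11},\qquad
\dist(J',\,0.3I)\le10^{-11}.
\end{equation}
These inequalities also hold if the closure of $I\times J$ contains a point
whose image lies in the closure of $I'\times J'$.

The next lemma shows that the computation captures the whole attractor.

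\begin{lemma}
\label{lem:K}
The set $K:=\cl X_0$ satisfies $\Lambda\subset K\subset Q$.
\end{lemma}

\begin{proof}
The box singled out in (C1) lies in $Q$. If $U\in\cU_0$ lies in $Q$,
then so does $|\cF_0(U)|$, by Lemma~\ref{lem:trap} and the bound
$\cR^+(\cF_0)<10^{-5}$. As $\cF_0$ is transitive, $K\subset Q$.

By (C2), each set $|\cF_0(U)|$ is connected, and it contains $H(U)$.
Hence the images under $\cF_0$ of all the boxes in one component of $X_0$
lie in a single component. So $\cF_0^n(U)$ lies in a single component
for every $n$. Since $\cF_0$ is mixing, $X_0$ is connected.

Let $\widehat K$ be the union of $K$ and the bounded components of its
complement. It is a compact connected polyhedron in $Q$ that does not
separate the plane, so it is acyclic. Since $H$ is a homeomorphism of the
plane and $H(K)\subset K$, we have $H(\widehat K)\subset\widehat K$.
By the Lefschetz theorem $\widehat K$ contains a fixed point,
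which must be $p$. The sets $H^n(\widehat K)$ contain $p$,
their areas tend to zero, and their boundaries lie in
$H^n(K)\subset K$. Therefore $p\in K$.

Thus $p$ lies in a closed box contained in $K$, and $K$ contains a segment
that starts at $p$ and is transverse to $W^s(p)$.
By the inclination lemma, the iterates of this segment accumulate on a
whole branch of $W^u(p)$. The map $H$ interchanges the two branches,
and $K$ is closed and forward invariant.
Hence $\cl W^u(p)\subset K$, and Proposition~\ref{prop:attractor} applies.
\end{proof}

\subsection{Chains to the fixed point}

\begin{proposition}
\label{prop:top}
Let $\delta_0:=1.997\cdot10^{-6}$.
From every point of $Q$ there is a $\delta_0$-chain for $H$ to $p$.
\end{proposition}

\begin{proof}
Every orbit in $Q$ approaches $\Lambda\subset K$, and one small jump
then brings it into $K$. So we may start at a point $w\in K$.
Write $w_n=H^n(w)$ and fix a large integer $N$.
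Choose boxes $U_n\in\cU_0$, $n\in\bZ$, as follows.
For $0\le n\le N$ take $U_n$ with $w_n\in\cl U_n$.
For $n\le0$ follow any infinite path of $\cF_0$ that ends at $U_0$.
From $U_N$ follow a path to a box whose closure contains $p$,
and repeat that box forever. Such paths exist because $\cF_0$ is transitive.

Any two consecutive boxes satisfy \eqref{eq:edge}.
If $(c_n,d_n)$ is the centre of $U_n$, then
\begin{align*}
|c_{n+1}-(1+d_n-1.4c_n^2)|&\le(1+1.4|c_n|)h_0+0.35h_0^2+10^{-11},\\
|d_n-0.3c_{n-1}|&\le0.65h_0+10^{-11}.
\end{align*}
Adding these and using $h=h_0+10^{-10}$, we see that $(c_n)$ is admissible.
Let $(z_n)$ be given by Proposition~\ref{prop:correct}.
Its jumps are less than $\delta_1:=1.9961\cdot10^{-6}$.

It remains to pass from $w$ to this sequence, and from the sequence to $p$.
For $0\le n\le N$ put
\[
\zeta_n:=(1-\mu_n)w_n+\mu_nz_n,\qquad\mu_n:=n/N.
\]
The first coordinates of $w_n$ and $z_n$ differ by at most $1.35h$,
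and the only nonlinear term of $H$ is $-1.4x^2$. Hence $H(\zeta_n)$
differs from $(1-\mu_n)H(w_n)+\mu_nH(z_n)$ by at most $0.35(1.35h)^2$.
Therefore, for $0\le n<N$,
\[
|\zeta_{n+1}-H(\zeta_n)|\le\delta_1+0.35(1.35h)^2+|z_{n+1}-w_{n+1}|/N.
\]
The formulas for $z_n$ bound $|z_{n+1}-w_{n+1}|$ independently of $N$.
So the right side is less than $\delta_0$ when $N$ is large,
and we have a $\delta_0$-chain from $w$ to $z_N$.
We continue along $(z_n)$ until the boxes $U_n$ have become constant.
The same interpolation, now from $(z_n)$ to the constant orbit $p$,
completes the chain.
\end{proof}

For $0<\delta<5\cdot10^{-4}$, let $X(\delta)$ be the set of endpoints of
$\delta$-chains for $H$ starting at $p$.
By Lemma~\ref{lem:trap} it lies in $Q$.
It is a forward invariant neighbourhood of $p$, so it contains $W^u(p)$.
Hence it contains the $\delta$-neighbourhood of $H(W^u(p))=W^u(p)$.
By Proposition~\ref{prop:attractor},
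\begin{equation}
\label{eq:X}
\Lambda\subset X(\delta)\subset Q.
\end{equation}
Also, since $|x|<1.34$ on $Q$,
\begin{equation}
\label{eq:param}
|H_{a,b}-H|\le2.25\max\{|a-1.4|,|b-0.3|\}\quad\text{on }Q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Take $X=X(\delta_0)$. By \eqref{eq:X} and Proposition~\ref{prop:top},
we can apply Proposition~\ref{prop:chains} with $\delta=\delta_0$ and
$\eta=3\cdot10^{-9}$. Here $(\delta+\eta)/2=10^{-6}$.
The last assertion follows from \eqref{eq:param}.
\end{proof}

\begin{remark}
The constant $10^{-6}$ relies on the description (C2) of the edges.
That description gives images of at most $6\times2$ boxes, and so a
somewhat better bound on $\cR^+(\cF_0)$ than the one reported in \cite{LP}.
The reported bound gives an improvement even without \eqref{eq:edge},
which is not used in Lemma~\ref{lem:K}.
Indeed, by (C3), arbitrary points in the closed boxes of a path form a
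$10^{-5}$-chain. Proposition~\ref{prop:chains} then gives mixing
at all resolutions $>5\cdot10^{-6}$.
\end{remark}

\section{Final remarks: Finite resolution versus all resolutions}
\label{sec:final}

We now ask how far Theorem~\ref{thm:precise} could be improved by any method.
For $r\ge0$, let $\eps(r)$ be the infimum of those $\eps>0$ for which
there is a bounded open set $X\supset\Lambda$ with the following property:
whenever $|a-1.4|\le r$ and $|b-0.3|\le r$, the map $H_{a,b}$ sends $X$
into $X$ and is mixing on $X$ at all resolutions $>\eps$.
Let $\delta_*$ be the infimum of those $\delta>0$ for which there is a
$\delta$-chain for $H$ from every point of $\Lambda$ to $p$.

\begin{theorem}
\label{thm:limit}
The following statements hold.
\begin{enumerate}
\item[(a)] $\eps(0)=\delta_*/2<10^{-6}$.
\item[(b)] For $0\le r\le10^{-4}$,
\[
\max\{\eps(0),\,1.25r\}\le\eps(r)\le\eps(0)+2.25r.
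\]
\item[(c)] Let $0<|b|<1$, and let $X$ be a nonempty bounded open set with
$H_{a,b}(X)\subset X$. Then for some $\eps>0$ the map $H_{a,b}|_X$
fails to be transitive at all resolutions $>\eps$.
\item[(d)] We have $\eps(0)=0$ if and only if every nonempty compact set
$T\subset Q$ with $H(T)\subset\interior T$ contains $\Lambda$.
In that case $H$ has no attracting periodic orbit in $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a), (b) Proposition~\ref{prop:top} gives $\delta_*\le\delta_0$, and
Proposition~\ref{prop:converse} gives $\eps(r)\ge\eps(0)\ge\delta_*/2$.
Let $\eta=2.25r$ and $\max\{\delta_*,\eta\}<\delta<5\cdot10^{-4}$.
Every orbit in $Q$ approaches $\Lambda$, so from every point of $Q$ there is
a $\delta$-chain to $p$. By \eqref{eq:X}, \eqref{eq:param} and
Proposition~\ref{prop:chains}, $\eps(r)\le(\delta+\eta)/2$.
Letting $\delta$ decrease, we obtain $\eps(r)\le\delta_*/2+\eta$.
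This proves (a) and the upper bound in (b).

For the remaining bound, let $X$ and $\eps$ be as in the definition
of $\eps(r)$, and put $M=\sup_X|x|$.
The arc of $W^u(p)$ built in Appendix~\ref{app:attractor} shows that
$M>1.25$. Invariance of $X$ for $b=0.3+r$ gives
$\sup_X|y|\ge(0.3+r)M$. For $b=0.3-r$ we have $|y|\le(0.3-r)M$ on the
image of $X$. By Proposition~\ref{prop:converse}, every point of $X$
is at distance at most $2\eps$ from this image. Hence $2rM\le2\eps$.

(c) Otherwise Proposition~\ref{prop:converse} shows that $H_{a,b}(X)$
is dense in $X$. Then $H_{a,b}(\cl X)=\cl X$. This is impossible,
because $\cl X$ has finite positive area and $H_{a,b}$ multiplies
areas by $|b|$.

(d) The argument is the usual passage between chains and trapping
regions \cite{Con}. Let $T$ be as in the statement, and put
$\delta=\dist(H(T),\bR^2\setminus T)>0$.
Then $T$ meets $\Lambda$, and $\delta$-chains that start in $T$ stay in $T$.
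If $\delta_*=0$, it follows that $T$ contains $p$.
Hence $T$ contains $X(\delta')\supset\Lambda$ for small $\delta'$.

Conversely, let $0<\delta<\delta_*$. Choose a point of $\Lambda$ with no
$\delta$-chain to $p$, and let $A\subset Q$ be the set of endpoints of
$\delta$-chains starting there. The closed $\delta/2$-neighbourhood $T$
of $H(A)$ lies in $A$. So $H(T)\subset H(A)\subset\interior T$
and $p\notin T$.

Finally, an attracting periodic orbit in $Q$ has a compact neighbourhood
$T\subset Q$ with $H(T)\subset\interior T$ and $p\notin T$.
\end{proof}

By (a) and (b), for $10^{-6}\le r\le10^{-4}$ the best resolution lies
between $1.25r$ and $3.25r$, so in this range it is determined up to a
factor less than three. By (b) and (c), arbitrarily fine resolutions
require both the parameter set and the domain to shrink.
What is left is the value of the single number $\delta_*$.
We have shown that $\delta_*<2\cdot10^{-6}$.
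A proof that $\delta_*=0$ would in particular exclude the periodic
attractors whose possible existence is discussed in \cite{GT}.

\appendix

\section{The attractor and the unstable manifold}
\label{app:attractor}

We prove Proposition~\ref{prop:attractor}. The method is to trap the
attractor in the iterates of a region bounded by stable and unstable arcs,
and to use the contraction of area. It is familiar for small $|b|$;
see \cite{BC,CM,Kuc}. Here we verify the necessary geometry at the classical
parameters, without using the computation.

Since $p\in\interior Q$ and $H(Q)\subset Q$, we have
$\cl W^u(p)\subset\Lambda$. For the converse, put $y=0.3u$.
In the coordinates $(x,u)$,
\[
H(x,u)=(1+0.3u-1.4x^2,\,x),\qquad p=(\omega,\omega),
\]
and an orbit has the form $(x_n,x_{n-1})_{n\in\bZ}$.

\subsection{A stable arc}

Near $p$, the stable manifold is a graph $x=\sigma(u)$ with $\sigma'>0$.
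Suppose that $\sigma$ is defined on an interval $I\subset[0,\infty)$
containing $\omega$. The preimage of its graph over $I$ is the graph
$u=\psi(x)$, $x\in I$, where
\begin{equation}
\label{eq:psi}
0.3\psi(x)=\sigma(x)-1+1.4x^2.
\end{equation}
This is again an arc of $W^s(p)$ through $p$, and $\psi'>0$.
So $\psi^{-1}$ continues $\sigma$ to $\psi(I)$.

Since $\psi'>1.8$ for $x\ge0.2$, repeating this step defines $\sigma$
on $[0.2,\infty)$. As $0.3\psi(0.2)\le\omega-0.944<0$,
it extends to $[0,\infty)$, and then to $[\psi(0),\infty)$.
There it is nonnegative and increasing, and
\begin{equation}
\label{eq:sigma}
\sigma(\sigma(u))=1+0.3u-1.4\sigma(u)^2.
\end{equation}
For $s=\sigma(0)$ we have $\sigma(s)\ge s$, so $1.4s^2+s\le1$.
Thus $s<0.58$ and $\psi(0)<-1.4$.
We now use \eqref{eq:psi} to define $\psi$ on all of $[-1.4,\infty)$.
Its graph lies in $W^s(p)$.

\subsection{An unstable arc}

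Near $p$, the unstable manifold is a graph $u=\varphi(x)$ with $\varphi'<0$.
Put $\Phi(x)=1+0.3\varphi(x)-1.4x^2$.
If $\varphi$ is defined on an interval $I\subset[0,\infty)$ containing
$\omega$, then $\Phi'<0$ on $I$. Applying $H$ to the graph shows that
$\Phi^{-1}$ continues $\varphi$ to $\Phi(I)$.

Since $|\Phi'|\ge1.12$ for $x\ge0.4$, repeating this step defines $\varphi$
on $[0.4,\omega]$. We have $\Phi(0.4)\ge0.776+0.3\omega>0.96$,
and then $\Phi(0.96)\le0.3\omega-0.29<0$.
So $\varphi$ extends to $[0,0.96]$, and then to $[\Phi(R),R]$,
where $R:=\Phi(0)$. It maps this interval onto $[0,R]$, and $\varphi(R)=0$.
For $s=\varphi(0)$ we have $1.4s^2=1+0.3\varphi(s)\ge1$, so $s>0.84$.
Hence
\[
R=1+0.3s>1.25,\qquad\Phi(R)=1-1.4R^2<-1.
\]

\subsection{The region between the arcs}

Let
\[
\Omega:=\{(x,u):-1\le x\le0.7,\ \psi(x)\le u\le\varphi(x)\}.
\]
On $Q$ we have $0.3u\le0.279-0.1x$. This is less than $0.3\psi(x)$ if
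$x\le-1$, because $\sigma\ge0$. It is also less than $0.3\psi(x)$ if
$x\ge0.7$, because then $\sigma(x)\ge\omega$. Thus
\begin{equation}
\label{eq:range}
(x,u)\in Q\ \text{ and }\ u\ge\psi(x)\quad\Longrightarrow\quad-1<x<0.7.
\end{equation}
The graph of $\varphi$ lies in $Q$, so $\varphi<\psi$ at $x=-1$ and at
$x=0.7$. Therefore $\partial\Omega$ lies in the union of $W^u(p)$ and a
compact arc of $W^s(p)$.

\begin{lemma}
\label{lem:visit}
Every orbit in $\Lambda$ visits $\Omega$ at infinitely many negative times.
\end{lemma}

\begin{proof}
We first show that $x_{n-1}\le\varphi(x_n)$ whenever $-1\le x_n\le0.7$.
Put $s_j=\varphi^j(x_n)$ and $\Delta_j=x_{n-j}-s_j$, so that $\Delta_0=0$.
For $j\ge1$ we have $s_j\ge0$ and $s_{j-1}=1+0.3s_{j+1}-1.4s_j^2$.
Hence
\[
0.3\Delta_{j+1}=\Delta_{j-1}+1.4(2s_j+\Delta_j)\Delta_j.
\]
If $\Delta_1>0$, then by induction $\Delta_j>0$ and
$\Delta_{j+1}\ge\Delta_{j-1}/0.3$ for all $j\ge1$.
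This is impossible, because $(\Delta_j)$ is bounded.

By \eqref{eq:range}, it now suffices to find infinitely many negative $n$
with $x_{n-1}\ge\psi(x_n)$, that is, with $x_{n+1}\ge\sigma(x_n)$.
Suppose instead that $x_{n+1}<\sigma(x_n)$ for all $n\le N$.
If $x_n\ge0$ for some $n\le N$, then $s:=\sigma(x_{n-1})>x_n\ge0$,
and \eqref{eq:sigma} gives
\[
x_{n+1}>1+0.3x_{n-1}-1.4s^2=\sigma(s)\ge\sigma(x_n),
\]
a contradiction. So $x_n<0$ for all $n\le N$.
Let $m$ and $M$ be the lower and upper limits of $|x_n|$ as $n\to-\infty$.
From $1.4x_n^2=1-0.3|x_{n-1}|+|x_{n+1}|$ we get
\[
1.4M^2\le1-0.3m+M,\qquad1.4m^2\ge1-0.3M+m.
\]
Since $M\le1.34$, the second inequality gives $m>0.6$.
Subtracting it from the first gives $1.4(M+m)(M-m)\le1.3(M-m)$, so $m=M$.
The backward orbit thus converges to a fixed point with $x<0$.
But $Q$ contains no such point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attractor}]
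Let $z\in\Lambda$. By Lemma~\ref{lem:visit}, $z\in H^n(\Omega)$ for
infinitely many $n>0$. The areas of these sets tend to zero, so
$\dist(z,H^n(\partial\Omega))\to0$ along these $n$.
The set $H^n(\partial\Omega)$ lies in the union of $W^u(p)$ and an arc
that shrinks to $p$. Hence $z\in\cl W^u(p)$.
\end{proof}

\end{document}
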